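\documentclass[onecolumn,secnumarabic,amssymb,nobibnotes,aps,prd]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A sharp condition for the radial stability of self-bound stars at all central densities in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the equilibrium and the radial oscillations of self-bound stars in $d$-dimensional general relativity, for a general causal equation of state $p(\rho)$. We prove that, if $d\geq11$ and $(\rho+p)\,p_{\rho\rho}/p_\rho\leq1-4/(\sqrt{d-2}-1)^2$, every star is radially stable, whatever its central density. The mass, radius and surface redshift then increase strictly with the central density, so there is no maximum-mass configuration. The condition holds for the MIT bag model and for every concave causal equation of state, and we give an explicit lower bound on the fundamental eigenfrequency. Both the dimension and the constant are optimal. For $4\leq d\leq10$, dense strange stars have arbitrarily many unstable modes and $dM/d\rho_c>0$ does not imply stability. For $d\geq11$, any larger constant admits unstable stars. The same argument applies in the Newtonian limit.
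\end{abstract}
\maketitle

\section{Introduction}

Kaluza-Klein theory and supergravity have led many authors to ask how stars would behave in a spacetime with more than four dimensions. In Newtonian gravity, extra dimensions destabilize white dwarfs \cite{chavanis2007}. In general relativity (GR), homogeneous spheres and their compactness bound were studied in Refs.~\cite{harko,ponce}.

Arba\~nil, Carvalho, Lobato, Marinho and Malheiro \cite{aclmm} considered strange quark stars, whose density stays positive at the surface. They integrated the structure and pulsation equations for a $d$-dimensional MIT bag model and tabulated maximum masses for $4\leq d\leq7$. They found that the fundamental frequency vanishes at the mass peak and that, over a range of densities, extra dimensions improve stability. They concluded that $dM/d\rho_c>0$ is necessary and sufficient for stability in any dimension.

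A critical dimension is known for the scale-invariant law $p\propto\rho$, which does not produce stars of finite radius. For such a fluid in a box \cite{chavanis2008} or in anti-de Sitter space \cite{vaganov,hammersley,adsstars}, numerical integration and linearization about the singular solution show that the oscillations of $M(\rho_c)$ disappear by $d=11$. This is the relativistic counterpart of a phenomenon discovered by Joseph and Lundgren for the Lane-Emden equation \cite{jl,gnw}, and since studied for general semilinear equations \cite{miyamoto,mn}.

Rigorous results on relativistic stars concern $d=4$. Instability at large central redshift and the turning-point principle were proved for gaseous stars in Refs.~\cite{hlr,hl}, and for self-bound stars by Hao and Xu \cite{haoxu}. Lam \cite{lam} treated Newtonian liquid polytropes in every dimension, leaving open their high-density stability in a regime that occurs for $d\geq11$.

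Here we prove stability at all central densities for asymptotically flat relativistic stars with a free surface and a nonlinear equation of state (EOS). The hypothesis, apart from causality, is
\begin{equation}\label{main}
\theta\equiv(\rho+p)\,\frac{d^2p/d\rho^2}{dp/d\rho}\leq\theta_d\equiv1-\frac{4}{(\sqrt{d-2}-1)^2},\qquad d\geq11 .
\end{equation}
Thus $\theta_{11}=0$, $\theta_{12}\simeq0.14$ and $\theta_d\to1$ as $d\to\infty$. The number $1/\theta_d$ is the Joseph-Lundgren exponent in $d-1$ space dimensions. We show that this Newtonian constant remains the exact threshold in GR. No scale invariance, weak field or asymptotic form of the EOS is assumed. To our knowledge the result is new even for the bag model.

Section~\ref{form} sets out the equations. Section~\ref{res} contains the stability theorem, its optimality, its application to quark matter and the Newtonian limit. Section~\ref{con} gives the conclusions. We take $c=1$.

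\section{General relativistic formulation in $d$ dimensions}\label{form}

\subsection{Equation of state}

We call an EOS \emph{admissible} if $p(\rho)$ is twice continuously differentiable on $[\rho_s,\infty)$, where $\rho_s>0$, and
\begin{equation}
p(\rho_s)=0,\qquad 0<\sigma\equiv dp/d\rho\leq1 .
\end{equation}
We define
\begin{equation}
h=\int_0^p\frac{dp}{\rho+p},\qquad q=\frac{\sigma}{1+\sigma}\in(0,\tfrac12],\qquad f=\frac{p}{\rho+p}\geq0 .
\end{equation}
Then $\theta=d\sigma/dh$, and $\vartheta\equiv dq/dh=(1-q)^2\theta$. The bag model of Ref.~\cite{aclmm}, $p=(\rho-d\,{\cal B}_d)/(d-1)$, has $\rho_s=d\,{\cal B}_d$, $q=1/d$ and $\theta=0$.

\subsection{The stellar structure equations}

We use the conventions of Ref.~\cite{aclmm}. The metric is $-e^\nu dt^2+e^\lambda dr^2+r^2d\Omega_{d-2}^2$, the gravitational constant is $G_d$, and $S_{d-2}$ is the area of the unit sphere. Put
\begin{equation}
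n=d-3,\qquad\kappa=\frac{S_{d-2}G_d}{n},\qquad u=\frac{G_dm}{nr^n},\qquad D=e^{-\lambda}=1-2u .
\end{equation}
A dot denotes $d/ds$, with $s=\ln r$. The Tolman-Oppenheimer-Volkoff equations are
\begin{equation}\label{tov}
\dot u=\kappa\rho r^2-nu,\qquad\dot h=-g,\qquad g\equiv\frac{\dot\nu}{2}=\frac{\kappa pr^2+nu}{D}.
\end{equation}

The regular solution with central value $h_c>0$ reaches $h=0$ at a finite radius $R$, because $u\geq\kappa\rho_sr^2/(n+2)$. The function $D$ cannot vanish on the way: since $\dot D$ is bounded, $g$ would not be integrable, whereas $\int g\,ds\leq h_c$. At $R$ we match to the Schwarzschild-Tangherlini metric, so $e^{\nu(R)}=D(R)$. The Buchdahl bound for a perfect fluid with nonincreasing density \cite{ponce} states that
\begin{equation}\label{buch}
D(R)\geq\left(\frac{d-3}{d-1}\right)^2 .
\end{equation}

With $W=\kappa(\rho+p)r^2/D$, Eqs.~\eqref{tov} give $\dot u=D(W-g)$, $\dot\lambda+\dot\nu=2W$ and
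\begin{equation}\label{bg}
\begin{aligned}
\dot W&=W\left[2+2(W-g)-g/q\right],&\qquad\dot q&=-\vartheta g,\\
\dot g&=2fW+(n+2g)(W-g)-Wg,&\qquad\dot f&=(f-q)g/q .
\end{aligned}
\end{equation}

\subsection{The radial stability equations}

Let $r\xi e^{i\omega t}$ be the displacement, $\Delta h=\Delta p/(\rho+p)$ the Lagrangian perturbation of $h$, and $V=e^{-\nu}/[\kappa(\rho+p)]$. The $d$-dimensional Chandrasekhar equations \cite{chandra,aclmm}, with $\Gamma_1p=(\rho+p)\sigma$, read
\begin{equation}
\dot\xi=(g-n-2)\xi-\frac{\Delta h}{\sigma},\qquad
(\Delta h)^{\displaystyle\cdot}=\Big(\frac g\sigma-W\Big)\Delta h+\left[\omega^2WV+g^2+2(n+1)g-2fW\right]\xi .
\end{equation}
Here $\xi$ is regular at the center and $\Delta h(R)=0$. For $U=-W\xi$ and $H=\Delta h+g\xi$, Eqs.~\eqref{bg} turn this system into
\begin{equation}\label{UH}
\dot U=[2(W-g)-n]U+\frac W\sigma H,\qquad\dot H=-WH-(n+2g+\omega^2V)U,
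\end{equation}
with $WH+gU=0$ at $R$. Setting $\psi=r^nDU$ and $b=e^{(\lambda+\nu)/2}/(r^nD)$, we obtain the Sturm-Liouville problem
\begin{equation}\label{SL}
\frac{d}{ds}\Big(\frac{b\sigma}{W}\dot\psi\Big)+b\,(n+2g+\omega^2V)\psi=0,\qquad(\sigma\dot\psi+g\psi)_R=0,
\end{equation}
where $\psi=O(r^{n+2})$ at the center. Its eigenvalues are $\omega_0^2<\omega_1^2<\cdots$, and the star is \emph{radially stable} if $\omega_0^2>0$.

Define
\begin{equation}\label{F}
F(Z)=(n-3W+2g)Z-(n+2g)-\frac W\sigma Z^2 .
\end{equation}
Let $Z(s)$ be bounded and locally Lipschitz. Multiply Eq.~\eqref{SL} by $\psi$, integrate by parts, and complete the square using $\dot b/b=3W-2g-n$. For a real eigenfunction this gives the Picone identity
\begin{equation}\label{picone}
\omega^2\!\int bV\psi^2ds=\int\frac{b\sigma}{W}\Big(\dot\psi-\frac{WZ}{\sigma}\psi\Big)^2ds+\int b\,[F(Z)-\dot Z]\,\psi^2ds+\Big[b\Big(Z+\frac gW\Big)\psi^2\Big]_R .
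\end{equation}
The terms at the center are $O(r^{n+2})$ and drop out.

Differentiating Eqs.~\eqref{tov} with respect to $h_c$ at fixed $r$ shows that
\begin{equation}
U_0=D^{-1}\,\partial u/\partial h_c,\qquad H_0=\partial h/\partial h_c
\end{equation}
solve Eqs.~\eqref{UH} with $\omega=0$. Near the center, $H_0\to1$ and $U_0\simeq W/[(n+2)\sigma]$. Wherever $U_0\neq0$, the ratio $Z_0=H_0/U_0$ obeys $\dot Z_0=F(Z_0)$. Since $h(R)=0$ and $g(R)=nu(R)/D(R)$, we also have, with the right-hand sides evaluated at $R$,
\begin{equation}\label{der}
\frac{d\ln R}{dh_c}=\frac{H_0}{g},\qquad
\frac{d\,u(R)}{dh_c}=\frac Dg\left[gU_0+(W-g)H_0\right],\qquad
\frac{G_d}{n}\frac{dM}{dh_c}=\frac{R^nD}{g}\,(gU_0+WH_0).
\end{equation}

\section{Effect of the dimension on the equilibrium and stability of self-bound stars}\label{res}

Let $\alpha_d=2/(\sqrt{d-2}-1)$, so that $\theta_d=1-\alpha_d^2$ and $n\alpha_d^2=4(1+\alpha_d)$.

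\medskip\noindent\textbf{Theorem 1.} \emph{Let $d\geq11$, and let an admissible EOS satisfy $\theta\leq\theta_d$. The following statements hold for every central density $\rho_c>\rho_s$.}

\emph{(a) The mass, radius and surface redshift have positive derivatives with respect to $\rho_c$. So do $p$ and $m$ at each fixed radius inside the star.}

\emph{(b) The star is radially stable. If $q_0$ is the minimum of $q$ in the star, then}
\begin{equation}\label{gap1}
\omega_0^2\geq\frac{(d-3)\,S_{d-2}G_d\,\rho_s}{(d-1)^2}\;\frac{\min(\alpha_d,q_0^2)}{2\alpha_d^2}.
\end{equation}
\emph{If $p(\rho)$ is concave, then also}
\begin{equation}\label{gap2}
\omega_0^2\geq\frac{(d-3)\,S_{d-2}G_d\,\rho_s}{(d-1)^2}\Big(d-11+\frac{q_0^2}{2}\Big).
\end{equation}

The proof occupies the next three subsections.

\subsection{Analytical method}

We first confine every equilibrium to a fixed region of phase space. We then find a function $Z$ that makes each term on the right of Eq.~\eqref{picone} nonnegative.

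Take $\alpha=\alpha_d$. For a concave EOS we may instead take $\alpha=1$. Write
\begin{equation}
\theta_*=1-\alpha^2,\qquad n\alpha^2=4(1+\alpha)+\Lambda .
\end{equation}
With either choice, $0<\alpha\leq1$, $\Lambda\geq0$ and $\vartheta\leq(1-q)^2\theta_*$. Moreover, $\Lambda=0$ unless $\alpha=1$, in which case $\Lambda=d-11$.

Introduce $x=\alpha^2W/q$ and $y=\alpha^2g/q$, and let a prime denote $\alpha^2d/ds$. Equations~\eqref{bg} become
\begin{equation}\label{xy}
\begin{aligned}
x'&=x\left[2\alpha^2+2q(x-y)-(1-\vartheta)y\right],&\qquad q'&=-\vartheta qy,\\
y'&=2\alpha^2fx+[4(1+\alpha)+\Lambda](x-y)+qy(x-2y)+\vartheta y^2,&\qquad f'&=(f-q)y .
\end{aligned}
\end{equation}
For $p\propto\rho$ one has $f=q$. Near a free surface $f<q$, and this deficit weakens the gravitational term in $y'$. We keep track of it through
\begin{equation}
\eta=\max(q-f,0),\qquad j=\min(q,f)=q-\eta,\qquad\varepsilon=\frac{\alpha\eta x}{4},\qquad z=x-\varepsilon .
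\end{equation}
Note that $(1-q)x\leq z\leq x$. These functions are locally Lipschitz, and relations involving their derivatives hold almost everywhere. Let $\chi=1$ where $f<q$, and $\chi=0$ elsewhere. Then $\eta'=y(\eta-\chi\vartheta q)$, and
\begin{equation}\label{zp}
z'=z\left[2\alpha^2+2q(x-y)-(1-\vartheta)y\right]-\varepsilon y+\tfrac14\chi\alpha\vartheta qxy .
\end{equation}

\subsubsection{Bounds for the stellar structure equations}

\noindent\textbf{Lemma 1.} \emph{Throughout the star,}
\begin{equation}\label{region}
x\leq\Big(1+\frac\alpha4\Big)y\leq\frac54\,y,\qquad z\leq1+\frac\alpha2\min(y,2).
\end{equation}

\noindent\emph{Proof.} The ratio $\tau=g/W=y/x$ satisfies
\begin{equation}
\dot\tau=n+2f-(n+2)\tau+g\,(\tau/q-1).
\end{equation}
Its central value is $(n+2f_c)/(n+2)$. At $\tau=n/(n+2)\geq4/5>q$ we would have $\dot\tau>0$. Hence $\tau>n/(n+2)$ everywhere. The first inequality follows because $2/n\leq\alpha^2/(2+2\alpha)\leq\alpha/4$.

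For the second inequality we examine the two edges of the region. On both of them $(1-q)x\leq z\leq2$.

\emph{The edge $z=1+\alpha$, $y\geq2$.} Equation~\eqref{zp} can be written as
\begin{equation}
z'=z\left[\alpha^2(2-y)+2q(1+\alpha-y)\right]+\varepsilon(2qz-y)+y\left[\vartheta\big(z+\tfrac14\chi\alpha qx\big)-\theta_*z\right].
\end{equation}
The first two terms are nonpositive. So is the third, since $(1-q)^2(z+qx/4)\leq(1-q)(1-3q/4)z\leq z$. Thus $z'\leq0$.

\emph{The edge $z=1+\alpha y/2$, $1\leq y\leq2$.} Put $v=2-y\in[0,1]$. If $\Lambda>0$, then $\alpha=1$ and $x\geq z\geq y$, so the term $\Lambda(x-y)$ in $y'$ is nonnegative and may be dropped. Use $f\geq q-\eta$, substitute $x=z+\varepsilon$, and note the identity
\begin{equation}\label{newt}
2z(2\alpha^2-y)-4\alpha(1+\alpha)(z-y)+2\theta_*y=-\alpha(2-y)^2 .
\end{equation}
Equations~\eqref{xy} and \eqref{zp} then give
\begin{equation}
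2z'-\alpha y'\leq-\alpha v^2+qT_1+\varepsilon T_2+T_3,
\end{equation}
where
\begin{align}
T_1&=4z(z-y)-2\alpha^3z-\alpha y(z-2y)\nonumber\\
&=(1-\alpha)\left[2\alpha^3+4\alpha^2+2\alpha-4+(4+\alpha-\alpha^2-\alpha^3)v\right]+\tfrac12\alpha^2v^2,\\
T_2&=4q-2\alpha^3q-(2-\alpha q)y-4\alpha(1-\alpha),\\
T_3&=2y\left[\vartheta\big(1+\tfrac14\chi\alpha qx\big)-\theta_*\right].
\end{align}
From $y\geq1$ and $q\leq1/2$,
\begin{equation}
T_2\leq q(4+\alpha-2\alpha^3)-2-4\alpha(1-\alpha)\leq-\alpha\left[(2-\alpha)^2-\tfrac12\right]<0 .
\end{equation}
Also $(1-q)^2(1+qx/4)\leq(1-q)(1-q/2)\leq1-5q/4$, so $T_3\leq-\frac52q\theta_*y$. Therefore
\begin{equation}\label{edge}
2z'-\alpha y'\leq-\alpha\Big(1-\frac{\alpha q}{2}\Big)v^2+q(1-\alpha)B(v),
\end{equation}
with
\begin{equation}
B(v)=2\alpha^3+4\alpha^2+2\alpha-4+(4+\alpha-\alpha^2-\alpha^3)v-\tfrac52(1+\alpha)(2-v).
\end{equation}
The function $B$ is affine in $v$, and
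\begin{equation}
B(0)=2\alpha^3+4\alpha^2-3\alpha-9\leq-6\alpha,\qquad B(1)=\alpha^3+3\alpha^2+\tfrac12\alpha-\tfrac52\leq2\alpha .
\end{equation}
Hence $B(v)\leq\alpha(8v-6)\leq2\alpha v^2$ on $[0,1]$. The last term of Eq.~\eqref{edge} is at most $\alpha(1-\alpha)v^2$, and so $2z'-\alpha y'\leq0$.

Finally, let $E=z-1-\frac\alpha2\min(y,2)$, which is negative near the center. Where $E>0$, the first inequality in Eq.~\eqref{region} forces $y>1$. Regard $x=z/(1-\alpha\eta/4)$ and $\varepsilon$ as functions of $z$. The upper bounds for $E'$ supplied by Eqs.~\eqref{xy} and \eqref{zp} are then polynomials in $z$ with locally bounded coefficients. We have just shown that they are nonpositive when $z$ is replaced by $z-E$. Thus, on each compact interval, $E'\leq CE$ almost everywhere on $\{E>0\}$ for some constant $C$. Gronwall's inequality gives $E\leq0$. \hfill$\square$

\subsubsection{Comparison function for the radial stability equations}

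\noindent\textbf{Lemma 2.} \emph{The function $Z=2+xj$ satisfies}
\begin{equation}\label{P}
P\equiv\alpha^2\left[F(Z)-\dot Z\right]\geq\Lambda+\tfrac12\min(\alpha,q^2).
\end{equation}

\noindent\emph{Proof.} Put $w=xj\geq0$. Expanding Eq.~\eqref{F},
\begin{equation}
\alpha^2F(2+w)=(1+w)\left[\Lambda+4(1+\alpha-x)\right]+2q(y-x)+qw(x+2y)-(1-q)xw^2 .
\end{equation}
Where $f<q$, Eqs.~\eqref{xy} give $w'=w[2\alpha^2+2q(x-y)-(1-\vartheta)y]-xy\eta$. Where $f\geq q$, they give $w'=w[2\alpha^2+2q(x-y)-y]$. In both cases
\begin{equation}
w'\leq w\left[\alpha^2(2-y)+2q(x-y)\right]-xy\eta .
\end{equation}

Let $\beta=1+\alpha-z$. Lemma 1 implies
\begin{equation}\label{beta}
\beta\geq\tfrac\alpha2\max(2-y,0),\qquad z-y\leq\beta .
\end{equation}
To check the second inequality, distinguish three cases. For $y\geq2$, we have $z-y\leq0$. For $1\leq y\leq2$, we have $z-y\leq\frac\alpha2(2-y)-(1-\alpha)(y-1)$. For $y\leq1$, we have $z-y\leq\alpha y/4\leq\frac\alpha2(2-y)$.

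It follows from Eq.~\eqref{beta} that $4(1+\alpha-x)+2q(y-x)\geq3\beta-5\varepsilon$ and $\alpha^2(2-y)\leq2\beta$. Combining these estimates,
\begin{equation}
P\geq\Lambda+3\beta+x\eta\Big(y-\frac{5\alpha}{4}\Big)+w\Big[q(x+2y)-\frac54x\eta-(1-q)x^2j\Big].
\end{equation}
Since $y\geq4x/5$, $(1-q)x\leq2$ and $\eta+j=q$, the last bracket is at least $3xq/5$. Thus
\begin{equation}
P\geq\Lambda+3\beta+x\eta\Big(y-\frac{5\alpha}{4}\Big)+\frac35x^2qj .
\end{equation}

Suppose that $\beta\geq\alpha/4$. The third term is negative only if $y<5\alpha/4$. In that case, $x\eta\leq5y/8$ shows that it is at least $-\frac58(5\alpha/8)^2\geq-\alpha/4$. Hence $P\geq\Lambda+\alpha/2$.

Suppose instead that $\beta<\alpha/4$. Then $x\geq z>1$, and $y>3/2$ by Eq.~\eqref{beta}. Hence $P\geq\Lambda+\eta/4+3qj/5\geq\Lambda+q^2/2$. \hfill$\square$

\subsection{Static equilibrium configurations for $d\geq11$}

Near the center $U_0>0$ and $Z_0\to+\infty$, so $Z_0>Z$ there. As long as $U_0>0$, Lemma 2 gives
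\begin{equation}
\frac{d}{ds}(Z_0-Z)\geq F(Z_0)-F(Z)=\Big[n-3W+2g-\frac W\sigma(Z_0+Z)\Big](Z_0-Z).
\end{equation}
Thus $Z_0>Z\geq2$, and $H_0>0$. In turn, the first of Eqs.~\eqref{UH} prevents $U_0$ from vanishing while $H_0>0$. Both functions are therefore positive on $(0,R]$. This proves the assertions about $p$ and $m$ and, by Eq.~\eqref{der}, those about $R$ and $M$.

For the redshift, set $A=gU_0+(W-g)H_0$. Equations~\eqref{bg} and \eqref{UH} give
\begin{equation}
\frac{d}{ds}\left[r^nD\,e^{(\lambda+\nu)/2}A\right]=2r^nD\,e^{(\lambda+\nu)/2}\,W\left[fU_0+(1-f)H_0\right]>0 .
\end{equation}
The bracket on the left vanishes at the center, so $A>0$. By Eq.~\eqref{der}, $u(R)$ has a positive derivative, and so does the redshift $D(R)^{-1/2}-1$. This proves Theorem 1(a).

The mass is bounded, because $\kappa\rho_sR^2/(n+2)\leq u(R)<1/2$. Its supremum is approached as $\rho_c\to\infty$, but no star attains it.

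\subsection{Radial stability for $d\geq11$}

Causality gives $\dot V/V=g\,(1/q-2)\geq0$. Consequently $V\leq V(R)=1/[\kappa\rho_sD(R)]$. Insert the function of Lemma 2 into Eq.~\eqref{picone}. The square and the surface term are nonnegative, so
\begin{equation}
\omega_0^2\geq\frac{\kappa\rho_sD(R)}{\alpha^2}\left[\Lambda+\tfrac12\min(\alpha,q_0^2)\right].
\end{equation}
Using Eq.~\eqref{buch}, the choice $\alpha=\alpha_d$ yields Eq.~\eqref{gap1}, and the choice $\alpha=1$ yields Eq.~\eqref{gap2}. This completes the proof of Theorem 1.

\subsection{About the optimality of the dimension and of the constant}

\noindent\textbf{Theorem 2.} \emph{(a) Let $4\leq d\leq10$, and let an admissible EOS satisfy $\sigma\to\sigma_\infty\in(0,1)$ as $\rho\to\infty$. Then the number of unstable radial modes tends to infinity with $\rho_c$, and $M(\rho_c)$ has infinitely many extrema. There are infinitely many intervals of $\rho_c$ on which the stars are unstable although $dM/d\rho_c>0$.}

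\emph{(b) Let $d\geq11$ and $\bar\theta>\theta_d$. For each integer $J$, some admissible EOS with $\theta\leq\bar\theta$ has a star with at least $J$ unstable radial modes.}

\medskip
For $d=4$, high-density instability and the turning-point rule are known \cite{hlr,hl,haoxu}. The proof of (a) adapts the rescaling argument used in those works.

\medskip\noindent\emph{Proof.} For the static solution $\psi=r^nDU_0$, write $(\psi,b\sigma\dot\psi/W)=\varrho(\sin\varphi,\cos\varphi)$, with $\varrho>0$ and $\varphi\to0$ at the center. Define $\varphi_R\in(\pi/2,\pi)$ by $\cot\varphi_R=-(bg/W)_R$, and set $\Theta=\varphi(R)-\varphi_R$. This angle is continuous in $\rho_c$.

By Sturm's oscillation theorem, the number of unstable modes is the number of integers $k\geq0$ with $\Theta>k\pi$. In particular, it is at least the number of zeros of $U_0$ in $(0,R)$. The last of Eqs.~\eqref{der} shows that
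\begin{equation}\label{sign}
\operatorname{sgn}(dM/d\rho_c)=-\operatorname{sgn}(\sin\Theta).
\end{equation}
For $\rho_c$ close to $\rho_s$, the star is small and $U_0,H_0>0$, so $-\pi<\Theta<0$.

(a) Measure $r$ in units of $(\kappa\rho_c)^{-1/2}$ and let $\rho_c\to\infty$. On bounded intervals, the background and $(U_0,H_0)$ converge to those of the law $p=\sigma_\infty\rho$. The latter solution exists for all $r$. Indeed, $D\to0$ at a finite radius would force $\rho\to0$ and $\dot u\to-n/2$, which is impossible. Scale invariance gives $DU_0=\dot u/(2q)$.

Suppose that $\dot u$ has only finitely many zeros in this limit solution. Then $u$ tends to a limit $u_\infty$. We have
\begin{equation}
\kappa\rho r^2\leq(n+2)u,\qquad\frac{d}{ds}\ln(\rho r^2)=2-\frac gq .
\end{equation}
If $u_\infty=1/2$, then $g\to\infty$, $\rho r^2\to0$ and $\dot u\to-n/2$, a contradiction. So $g$ and $\ddot u$ are bounded, whence $\dot u\to0$ and $\kappa\rho r^2\to nu_\infty$. If $u_\infty=0$, then $g\to0$ and $\rho r^2$ grows without bound, again a contradiction. Therefore $g\to2q$ and $W\to2q$.

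The polynomial $F$ then tends to $(n-2q)Z-(n+4q)-2(1-q)Z^2$, whose discriminant is
\begin{equation}
n^2-8n+4nq-32q+36q^2 .
\end{equation}
This is the discriminant behind the critical dimension of Refs.~\cite{chavanis2008,vaganov}. It is convex in $q$, and it equals $n(n-8)$ at $q=0$ and $(n-7)(n+1)$ at $q=1/2$. It is therefore negative for $1\leq n\leq7$ and $0<q<1/2$. For large $s$, we get $\dot Z_0\leq-C(1+Z_0^2)$ with $C>0$. Then $Z_0$ diverges at a finite $s$, contradicting $U_0\neq0$.

So $U_0$ has infinitely many zeros in the limit solution. They are simple, and any finite number of them persists for large $\rho_c$. Thus $\Theta\to\infty$, and it passes through every interval $(k\pi,(k+1)\pi)$ with $k\geq0$. For odd $k$, Eq.~\eqref{sign} gives $dM/d\rho_c>0$, while the star has $k+1$ unstable modes. For even $k$ it gives $dM/d\rho_c<0$. This proves (a).

(b) Choose $\theta_1$ with $\theta_d<\theta_1<\min[\bar\theta,(d-3)/(d+1)]$. The exponent $1/\theta_1$ then lies strictly between the Sobolev and Joseph-Lundgren exponents. It is known \cite{jl,gnw} that, in this range, the regular solution of
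\begin{equation}\label{LE}
\phi_{rr}+\frac{d-2}{r}\phi_r+\phi^{1/\theta_1}=0,\qquad\phi(0)=1,
\end{equation}
is positive for all $r$, and that $r^2\phi^{1/\theta_1-1}/\theta_1$ tends to a limit larger than $(d-3)^2/4$. By comparison with Euler's equation, the regular solution of the linearization of Eq.~\eqref{LE} has infinitely many zeros.

Let $\Sigma$ be a smooth function with $\Sigma(a)=\theta_1a$ for $0\leq a\leq1/2$, with $\Sigma\leq1$, and with slope between $0$ and $\theta_1$. For small $\epsilon>0$, define an EOS by
\begin{equation}
\sigma=\Sigma(h+\epsilon^2),\qquad dp/dh=\rho+p,\qquad d\rho/dh=(\rho+p)/\sigma,
\end{equation}
starting from $p=0$, $\rho=\rho_s$ at $h=0$. It is admissible and has $\theta\leq\theta_1$.

In the star with $h_c=\epsilon-\epsilon^2$, we have $\rho+p\propto e^h(h+\epsilon^2)^{1/\theta_1}$ and $f\leq\epsilon$. Put $\phi=(h+\epsilon^2)/\epsilon$, and measure $r$ in units of $[\epsilon/(n\kappa\rho_c)]^{1/2}$. On bounded intervals $u=O(\epsilon)$. As $\epsilon\to0$, the functions $\phi$ and $H_0$ converge there to the regular solutions of Eq.~\eqref{LE} and of its linearization. The surface, located at $\phi=\epsilon$, recedes to infinity.

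Hence $H_0$ has at least $J+1$ zeros in the star when $\epsilon$ is small. By Eqs.~\eqref{UH}, the derivative of $e^{(\lambda+\nu)/2}H_0$ is a negative multiple of $U_0$. Rolle's theorem gives at least $J$ zeros of $U_0$, and so at least $J$ unstable modes. \hfill$\square$

\subsection{Strange quark stars and other normalizations}

For the bag model, Theorems 1 and 2 give a dichotomy: \emph{all strange stars are radially stable if and only if $d\geq11$}. In these dimensions, for every central density,
\begin{equation}
\omega_0^2\geq\frac{d(d-3)}{(d-1)^2}\Big(d-11+\frac{1}{2d^2}\Big)S_{d-2}G_d\,{\cal B}_d .
\end{equation}
For $d\leq10$, Eq.~\eqref{sign} shows that $\omega_0$ first vanishes at the first critical point of $M$, in agreement with Ref.~\cite{aclmm}. Farther along the sequence, the sign of $dM/d\rho_c$ determines only the parity of the number of unstable modes.

Theorem 1 also covers nonlinear quark matter. Consider the $d$-dimensional analog of the usual parametrization of pairing and quark-mass effects \cite{alford},
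\begin{equation}
p=a_1\mu^d+a_2\mu^{d-2}-{\cal B}_d,\qquad\rho+p=\mu\,dp/d\mu,
\end{equation}
where $\mu$ is the chemical potential and $a_1,{\cal B}_d>0$. With $K=-(d-2)a_2/(d\,a_1\mu^2)$,
\begin{equation}
\sigma=\frac{1-K}{d-1-(d-3)K},\qquad\theta=\frac{4K}{[d-1-(d-3)K]^2}.
\end{equation}
If pairing dominates, so that $a_2\geq0$, the EOS is concave and all stars are stable for $d\geq11$. If $a_2<0$ and $K\leq1/2$ at the surface, then $\theta\leq8/(d+1)^2<\theta_d$ for $d\geq12$, and all stars are again stable.

The normalizations of Refs.~\cite{harko,ponce} amount to constant rescalings of $\kappa$ and of the mass. They do not affect condition \eqref{main}.

\subsection{Radial stability in the Newtonian limit}

In Newtonian gravity, $W=\kappa\rho r^2$, $g=nu$ and $\theta=\rho\,p_{\rho\rho}/p_\rho$, and no upper bound on $\sigma$ is needed. With $\alpha=\alpha_d$, the variables $x=\alpha^2W/\sigma$ and $y=\alpha^2g/\sigma$ obey
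\begin{equation}
x'=x\left[2\alpha^2-(1-\theta)y\right],\qquad y'=4(1+\alpha)(x-y)+\theta y^2 .
\end{equation}
Assume $\theta\leq\theta_d$. On the line $x=1+\alpha y/2$, Eq.~\eqref{newt} gives $2x'-\alpha y'\leq-\alpha(2-y)^2$. On $x=1+\alpha$ with $y\geq2$, we have $x'\leq0$. As in Lemma 1, it follows that $x\leq1+\alpha$.

Identity \eqref{picone} now holds with $b=r^{-n}$, $V=1/(\kappa\rho)$ and $F(Z)=n(Z-1)-WZ^2/\sigma$. For $Z=2$, we find $F=4(1+\alpha-x)/\alpha^2\geq0$. The square and the surface term vanish together only if $\psi\equiv0$. Therefore $\omega_0^2>0$ at every central density.

In particular, liquid polytropes $p=\rho^\gamma-1$ with $1\leq\gamma\leq1+\theta_d$ are always stable. This is the ``node regime'' left open in Ref.~\cite{lam}. For these power laws the conclusion is closely tied to the classical ordering of Lane-Emden solutions \cite{jl,gnw}. Their central adiabatic index approaches $\gamma$ at high density, which is below the threshold $2(d-2)/(d-1)$ found for homogeneous stars in Ref.~\cite{aclmm}.

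\section{Conclusions}\label{con}

From eleven spacetime dimensions on, the Chandrasekhar radial instability is absent for every causal self-bound EOS that obeys condition \eqref{main}. This includes the bag model and all matter whose sound speed does not increase with density. The equilibria form an ordered family with no mass peak. When the sound speed is bounded away from zero, the fundamental frequency has a positive lower bound that is independent of the central density.

The gain in stability observed numerically in Ref.~\cite{aclmm} thus becomes complete exactly at $d=11$. Neither this dimension nor the constant $\theta_d$ can be improved. In lower dimensions, the criterion $dM/d\rho_c>0$ is necessary for stability but not sufficient.

These results concern linear radial perturbations. We have not addressed nonradial or nonlinear stability, or the borderline case $d=10$ with $\sigma_\infty=1$.

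\end{document}
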